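\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Additive bases in groups of finite exponent]{Removal of elements from additive bases of abelian groups of finite exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an infinite abelian group, and let $X_G(h,k)$ be the largest order of a basis obtained by removing $k$ elements from an asymptotic basis of $G$ of order at most $h$. The problem of estimating this function goes back, over the integers, to Erd\H{o}s and Graham. For $G$ of prime exponent $p$, Lambert, L\^e and Plagne proved that $2h-O(1)\leq X_G(h,1)\leq ph+O(1)$. For $G$ of exponent $\ell$, Bienvenu, Girard and L\^e gave an upper bound with leading term $(\ell^{2k}+1)h$. We show that the true slope is always $2$: in every group of finite exponent, $X_G(h,k)\sim 2h$ as $h\to\infty$, provided $k=o(h)$. If the exponent is a prime power and $k$ is fixed, then $X_G(h,k)=2h+O(1)$.

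We also find the asymptotic value in the opposite range. If $e$ is the least positive integer such that $\{eg\mid g\in G\}$ is finite, then $X_G(h,k)\sim \frac{e-1}{\log e}(h-1)\log (k/h)$ as $k/h\to\infty$, uniformly for $h\geq 2$. It follows that $X_G(h,k)$ has order of magnitude $h\log(2+k/h)$ for all $h\geq 2$ and $k\geq 1$. As a further application, we improve Calderbank's bound for the covering radius of a subcode.
\end{abstract}

\maketitle

\section{Notation}

Groups are abelian and written additively, and $\Z_n=\Z/n\Z$. For integers $a\leq b$, we put $[a,b]=\{a,a+1,\ldots,b\}$. Logarithms are natural unless a base is shown, and the letter $e$ always denotes an integer.

Let $G$ be a group and $A\subseteq G$. We write $hA$ for the set of sums of $h$ elements of $A$, with repetition allowed and $0A=\{0\}$, and we write $n\cdot A=\{na\mid a\in A\}$. If $G$ is infinite, then $A\sim G$ means that $G\setminus A$ is finite. The set $A$ is a \emph{basis} if $hA\sim G$ for some $h\geq 1$, and the least such $h$ is its \emph{order} $\ord^*(A)$. Translating a basis does not change its order. As in \cite{BGL}, we define
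$$X_G(h,k)=\sup\{\ord^*(A\setminus F)\mid hA\sim G,\ F\subseteq A,\ |F|=k,\ A\setminus F\mbox{ is a basis}\},$$
and $X_G(h)=X_G(h,1)$.

\medskip

Let $G$ be infinite and of finite exponent. The integers $n$ for which $n\cdot G$ is finite form an ideal of $\Z$. Its positive generator will be called the \emph{reduced exponent} $e(G)$. It is at least $2$ and divides the exponent. For example, the additive group of $\Z_\ell[t]$ has reduced exponent $\ell$.

\medskip

Finally, let $G$ be finite or infinite and let $0\in S\subseteq G$. We set
$$\|x\|=\min\{n\geq 0\mid x\in nS\}\quad\mbox{ and }\quad \diam(S)=\sup_{x\in G}\|x\|,$$
where $\min\emptyset=\infty$. We have $\|x+y\|\leq \|x\|+\|y\|$, but $\|x\|$ and $\|-x\|$ may differ. With $\lambda(S)=\sup\{\|ts\|\mid s\in S,\ t\in\Z\}$, the triangle inequality gives
\begin{equation}\label{lipschitz}
\big|\,\|y+ts\|-\|y\|\,\big|\leq\lambda(S)\qquad\mbox{for all } y\in G,\ s\in S,\ t\in\Z.
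\end{equation}
If $e\geq 2$ and $e\cdot G=\{0\}$, then $\lambda(S)\leq e-1$.

\section{Introduction}

In 1980, Erd\H{o}s and Graham \cite{EG} proved that if a basis of $\N$ of order $h$ remains a basis after one element is removed, then its new order is bounded in terms of $h$. The best possible bound is quadratic in $h$ (see \cite{Plagne}). Nathanson \cite{Nathanson} asked the same question for the removal of $k$ elements, and Nash and Nathanson \cite{NN} showed that the answer has order of magnitude $h^{k+1}$ for fixed $k$. For recent work on $\N$ with $h$ fixed and $k$ large, see \cite{deletion}.

Lambert, L\^e and Plagne \cite{LLP} took up the problem in infinite abelian groups. They found that the growth is again quadratic for groups such as $\Z^d$, but only linear for $\F_p[t]$.

\smallskip

\begin{theirtheorem}[{\cite[Theorem 5]{LLP}}]\label{thm-LLP}
Let $G$ be an infinite abelian group of prime exponent $p$. Then $X_G(h)\leq ph+p-1$ for $h\geq p$, and $X_G(h)\geq 2h-3p+3$ for $h\geq 3(p-1)/2$.
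\end{theirtheorem}

\smallskip

Bienvenu, Girard and L\^e \cite{BGL} later proved that $X_G(h,k)$ is finite for every infinite abelian group, with $X_G(h,k)=O_h(k^{2h})$. They also extended the linear bound to all finite exponents.

\smallskip

\begin{theirtheorem}[{\cite[Theorem 6]{BGL}}]\label{thm-BGL}
Let $G$ be an infinite abelian group of finite exponent $\ell$. Then $X_G(h,k)\leq \ell^{2k}(h+1)-\ell^k+h$. If $\ell$ is a prime power, then $X_G(h)\leq \ell h+\ell^2-\ell$.
\end{theirtheorem}

\smallskip

These results give an asymptotic formula only when the exponent is $2$ and $k=1$. For $\F_3[t]$, they leave the slope of $X_G(h)$ anywhere between $2$ and $3$. Our first theorem determines the slope for all groups of finite exponent. It depends neither on the group nor on the number of elements removed.

\smallskip

\begin{theorem}\label{thm-slope}
Let $G$ be an infinite abelian group of finite exponent. There are constants $c,\,C>0$, depending only on $G$, such that the following hold whenever $h\geq 2$ and $1\leq k\leq h$.

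(i) $2h-C\leq X_G(h,k)\leq 2h+C\sqrt{hk}$.

(ii) If $k\geq C\log h$, then $X_G(h,k)\geq 2h+c\sqrt{hk}$.

\noindent In particular, $X_G(h,k)\sim 2h$ as $h\to\infty$ with $k=o(h)$.
\end{theorem}

\smallskip

By (ii), the error term in (i) has the right order once $k\geq C\log h$. For fixed $k$, we can replace it by a constant when the reduced exponent is a prime power.

\smallskip

\begin{theorem}\label{thm-bounded}
Let $G$ be an infinite abelian group of finite exponent, let $e=e(G)$, and let $h,\,k\geq 1$.

(i) If $e$ is a prime power, then $X_G(h,k)=2h+O_{G,k}(1)$.

(ii) If $G$ has prime exponent $p$, then
$$X_G(h,k)\leq 2h+(p-1)\sqrt{2k(p^k-1)\log p}.$$

(iii) If $h\geq e^k+ke$, then $X_G(h,k)\geq 2h+\sqrt{e^{k-1}-1}-(2k+1)e$.
\end{theorem}

\smallskip

Thus $X_{\F_3[t]}(h)\leq 2h+4$, where Theorem \ref{thm-LLP} gives $3h+2$. Part (iii) shows that, for fixed $p$ and large $k$, the additive term in (ii) is best possible up to a factor $O(\sqrt k)$. We do not know whether (i) holds for all $e$.

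\medskip

When $k$ is much larger than $h$, the group enters the main term, and the polynomial dependence on $k$ in \cite{BGL} becomes logarithmic.

\smallskip

\begin{theorem}\label{thm-many}
Let $G$ be an infinite abelian group of finite exponent, and let $e=e(G)$. Then, as $k/h\to\infty$ and uniformly for $h\geq 2$,
$$X_G(h,k)=(1+o(1))\,\frac{e-1}{\log e}\,(h-1)\log\frac kh.$$
\end{theorem}

\smallskip

All the upper bounds come from one question: how large can $\diam(S)$ be if $m$ translates of $hS$ cover the group? In finite groups of exponent $2$, it has been studied in the language of codes. Calderbank \cite{Calderbank} used the chromatic number of Kneser graphs to show that, in a binary linear code of covering radius $R$, a subcode of index $m$ has covering radius at most $2R+m-1$. Hou \cite{Hou} gave a further bound in the binary case. Calderbank's theorem is the closest precedent for Theorem \ref{thm-bounded}, both for the slope $2$ and for the use of topology. In exponent $2$, however, one has $\|-x\|=\|x\|$, while in exponent $\ell$ a change of sign can cost a factor of $\ell-1$. Our arguments never change the sign of a long sum.

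The lower bounds are proved in Section \ref{sec-lower}. Section \ref{sec-diam} contains three estimates for $\diam(S)$. In Section \ref{sec-proofs}, we deduce the theorems, obtain the order of magnitude of $X_G(h,k)$ in the whole range, and lower the term $m-1$ in Calderbank's bound to $\sqrt{2(m-1)\log m}$, over any finite field.

\section{On the lower bounds}\label{sec-lower}

In this section, $G$ is infinite and of finite exponent, and $e=e(G)$. Our three examples are built in $\Z_e^n$. Let $S_n\subseteq \Z_e^n$ consist of $0$ and the $n$ unit vectors. With respect to $S_n$, the number $\|y\|$ is the sum of the coordinates of $y$, each taken in $[0,e-1]$. Its maximum is $n(e-1)$, and its mean is
$$M=\tfrac12 n(e-1).$$
We pass to $G$ by lifting from a quotient, as is done in \cite{LLP}.

\smallskip

\begin{lemma}\label{lem-lift}
If $F\subseteq\Z_e^n$ satisfies $|F|\leq k$ and $(h-1)(S_n\cup F)=\Z_e^n$, then $X_G(h,k)\geq n(e-1)$.
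\end{lemma}

\begin{proof}
We may assume $n(e-1)\geq 2$, so that $S_n\neq\Z_e^n$. By Pr\"ufer's theorem, $G$ is a direct sum of cyclic groups of prime power order. If $p^a>1$ is the exact power of a prime $p$ dividing $e$, then infinitely many summands have order divisible by $p^a$, since otherwise $(e/p)\cdot G$ would be finite. Hence there is a surjective homomorphism $\varphi:G\to\Z_e^n$. Its fibers are infinite.

Let $B=\varphi^{-1}(S_n)$, and choose a $k$-element set $F'\subseteq G\setminus B$ whose image contains $F\setminus S_n$. Put $A=B\cup F'$. Since $\varphi((h-1)A)=\Z_e^n$ and $\ker\varphi\subseteq A$, we have $hA=G$. On the other hand, $jB=\varphi^{-1}(jS_n)$ for all $j\geq 1$, so $B$ is a basis of order $n(e-1)$.
\end{proof}

\smallskip

Note that a bound obtained from Lemma \ref{lem-lift} remains valid when $k$ is increased.

\medskip

\textbf{Example 1. } We adapt the usual Parseval bound for the covering radius of first order Reed--Muller codes (see \cite{CHLL}). Let $k\geq 1$ and $n\geq e^{k-1}$. Choose $v_1,\ldots,v_n\in\Z_e^{k-1}$ so that each nonzero vector occurs exactly once and the remaining $v_i$ are zero. The subgroup
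$$K=\{(j+\langle a,v_i\rangle)_{i=1}^n\mid j\in\Z_e,\ a\in\Z_e^{k-1}\}\leq\Z_e^n$$
is generated by a set $F$ of $k$ elements, and every element of $K$ is a sum of at most $k(e-1)$ elements of $F$. Put $\rho=\frac12\sqrt{e^{k-1}-1}$. We claim that
\begin{equation}\label{RM}
\min_{u\in K}\|y+u\|\leq M-\rho\qquad\mbox{for every } y\in\Z_e^n.
\end{equation}

Let $\omega$ be a primitive complex $e$-th root of unity, and let $T(a)=\sum_i\omega^{y_i+\langle a,v_i\rangle}$. By Parseval's identity, the mean of $|T(a)|^2$ is at least $e^{k-1}-1$. Fix $a$ with $|T(a)|\geq 2\rho$, and define $g(j)=\|(y_i+j+\langle a,v_i\rangle)_{i=1}^n\|$ for $j\in\Z_e$. The mean of $g$ is $M$. Since $\sum_{t=0}^{e-1}t\omega^{-t}=e/(\omega^{-1}-1)$, we obtain
$$M-\min g\geq\Big|\frac1e\sum_{j\in\Z_e}(g(j)-\min g)\,\omega^{-j}\Big|=\frac{|T(a)|}{|\omega^{-1}-1|}\geq\rho,$$
which is (\ref{RM}).

It follows that $(h-1)(S_n\cup F)=\Z_e^n$ whenever $M-\rho+k(e-1)\leq h-1$. If $h\geq e^k+ke$, then the largest $n$ satisfying this inequality is at least $e^{k-1}$, and for this $n$ we have $n(e-1)\geq 2h-2+2\rho-(2k+1)(e-1)$. By Lemma \ref{lem-lift},
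\begin{equation}\label{lower-1}
X_G(h,k)\geq 2h+\sqrt{e^{k-1}-1}-(2k+1)e\qquad\mbox{for } h\geq e^k+ke.
\end{equation}
The case $k=1$, which for prime exponent is essentially the lower bound in Theorem \ref{thm-LLP}, gives
\begin{equation}\label{lower-0}
X_G(h,k)\geq 2h-3e\qquad\mbox{for all } h\geq 2e\mbox{ and }k\geq 1.
\end{equation}

\medskip

\textbf{Example 2. } Let $\xi$ be a sum of $n_0\geq 1$ independent variables, each uniform on $[0,e-1]$, minus its mean. Then $\xi$ is symmetric, its variance is $\sigma^2=n_0(e^2-1)/12\geq n_0/4$, and $\E\xi^4\leq 3\sigma^4$. The Paley--Zygmund inequality gives $\Prob(\xi^2\geq\sigma^2/4)\geq 3/16$, whence $\Prob(\xi\leq-\sqrt{n_0}/4)\geq 1/16$.

Let $b\in[1,n]$, and split the $n$ coordinates into $b$ blocks, each of size at least $n/(2b)$. Applying the last estimate to every block shows that
$$Z=\{y\in\Z_e^n\mid \|y\|\leq M-\sqrt{nb}/6\}$$
has density at least $16^{-b}$. We now use Cohen's greedy argument \cite{Cohen}. If the complement of a set $Z'$ has density $\beta$, then averaging yields an $f$ such that the complement of $Z'+\{0,f\}$ has density at most $\beta^2$. For $j=4b+\lceil\log_2(ne)\rceil$, we have $(1-16^{-b})^{2^j}\leq\exp(-ne)<1/|\Z_e^n|$. Hence there are $f_1,\ldots,f_j$ with
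$$Z+\{0,f_1\}+\cdots+\{0,f_j\}=\Z_e^n.$$

Suppose that $h\geq 2$ and $C\log h\leq k\leq h$, where $C$ is sufficiently large in terms of $e$. This forces $h$ and $k$ to be large. Take
$$\delta=\frac1{2304e},\qquad b=\lfloor\delta k\rfloor,\qquad n=\left\lceil\frac{2h+4\delta\sqrt{hk}}{e-1}\right\rceil.$$
Then $b\geq\delta k/2$ and $2h/e\leq n\leq 4h$, so $1\leq b\leq n$ and $\sqrt{nb}/6\geq 8\delta\sqrt{hk}$. Also, $j\leq 4\delta k+\log_2(8eh)\leq k$. Since $k\leq\sqrt{hk}$, we get
$$M-\sqrt{nb}/6+j\leq h-2\delta\sqrt{hk}+e/2+\log_2(8eh)\leq h-1.$$
Lemma \ref{lem-lift}, with $F=\{f_1,\ldots,f_j\}$, now gives
\begin{equation}\label{lower-2}
X_G(h,k)\geq 2h+4\delta\sqrt{hk}\qquad\mbox{for } h\geq 2\mbox{ and }C\log h\leq k\leq h.
\end{equation}

\medskip

\textbf{Example 3. } Let $h\geq 2$ and $k\geq e(h-1)$, and let $a$ be the largest integer with $(h-1)e^a\leq k$. Take $n=(h-1)a$, write $\Z_e^n$ as a direct sum of $h-1$ copies of $\Z_e^a$, and let $F$ be the union of these copies. Then $|F|\leq k$ and $(h-1)F=\Z_e^n$, so
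\begin{equation}\label{lower-3}
X_G(h,k)\geq (e-1)(h-1)\left\lfloor\frac{\log (k/(h-1))}{\log e}\right\rfloor.
\end{equation}

\section{On $\diam(S)$}\label{sec-diam}

Throughout this section, $e\geq 2$ and $h\geq 0$ are integers, $G$ is a finite or infinite group with $e\cdot G=\{0\}$, and $S\subseteq G$ contains $0$ and has finite diameter $D=\diam(S)$. We write $\lambda=\lambda(S)$. We will prove the following three propositions, one for each theorem.

\smallskip

\begin{proposition}\label{prop-conc}
If $hS+Y=G$ for a finite set $Y$ with $|Y|=m$, then
$$D\leq 2h+2\lambda\sqrt{2h\log m}+4\lambda^2\log m.$$
\end{proposition}

\smallskip

\begin{proposition}\label{prop-top}
Let $e$ be a prime power and $k\geq 1$. There is an integer $N=N(e,k)$, which can be taken to be $e^k-1$ when $e$ is prime, with the following property. Let $K\leq G$ be generated by $k$ elements. If $hS+K=G$, or if $G$ is infinite and $hS+K\sim G$, then
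$$D\leq 2h+\lambda\sqrt{2Nk\log e}.$$
\end{proposition}

\smallskip

\begin{proposition}\label{prop-entropy}
Let $N$ be a positive multiple of $e$, and put
$$\varepsilon_N=\frac{2e^2\log(eN)+\log 4}{N}.$$
If $hS+Y=G$ for a finite set $Y$ with $|Y|=m$, then
$$D\leq Nh+\frac{e-1}{\log e}\,(\log m+\varepsilon_ND).$$
\end{proposition}

\smallskip

We may assume $D\geq 1$, and hence $\lambda\geq 1$. Fix $x\in G$ with $\|x\|=D$, and put $r=D-2h$. If $y'\in x-hS$, then $D\leq\|y'\|+h$. Therefore
\begin{equation}\label{gap}
\|y'\|-\|y\|\geq r\qquad\mbox{whenever } y\in hS\mbox{ and } y'\in x-hS.
\end{equation}
For the first two propositions, we show that (\ref{gap}) with $r$ large would make $\|\cdot\|$ vary more than the bounded differences inequality permits \cite{McDiarmid} (for the form below, see \cite[Theorem 6.2]{BLM} and its proof).

\smallskip

\begin{theirtheorem}\label{thm-McD}
Let $f$ be a real function of $n$ independent random variables, and suppose that changing one variable changes $f$ by at most $b>0$. Then
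$$\E\exp(\theta(f-\E f))\leq\exp(\theta^2nb^2/8)\qquad\mbox{for all }\theta\in\R,$$
and $\Prob(f-\E f\geq a)\leq\exp(-2a^2/(nb^2))$ for all $a>0$.
\end{theirtheorem}

\smallskip

The rank of $G$ is not bounded in terms of $D$, so Theorem \ref{thm-McD} is of no use on $G$ as a whole. Instead, we apply it to the difference of $\|\cdot\|$ in a single direction, which involves only $D$ variables.

\begin{proof}[Proof of Proposition \ref{prop-conc}]
We may assume $r>0$. The subgroup $K=\langle Y\rangle$ is finite. Write each element of $K$ as a sum of exactly $D$ elements of $S$, and let $\Gamma$ be the subgroup generated by all the summands used. Then $\Gamma$ is finite and contains $K$.

Each $K$-coset $U$ in $G$ is contained in $(U\cap hS)+Y$, so $|U\cap hS|\geq|K|/m$. Applying this to $x-U$ gives $|U\cap(x-hS)|\geq|K|/m$ as well. Choose $y\in\Gamma$ and $u\in K$ uniformly and independently. Given the coset $y+K$, the elements $y$ and $y+u$ are independent and uniform in that coset. Hence (\ref{gap}) implies
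\begin{equation}\label{likely}
\Prob(\|y+u\|-\|y\|\geq r)\geq m^{-2}.
\end{equation}
Fix $u\in K$ for which (\ref{likely}) holds with only $y$ random. Let $u=s_1+\cdots+s_D$ be its chosen representation, and define $\pi:\Z_e^D\to\Gamma$ by $\pi(t)=\sum_it_is_i$. If $y_0\in\Gamma$ and $t\in\Z_e^D$ are uniform and independent, then $y_0+\pi(t)$ is uniform in $\Gamma$. So we can fix $y_0$ such that the function
$$f(t)=\|y_0+\pi(t)+u\|-\|y_0+\pi(t)\|$$
satisfies $\Prob(f(t)\geq r)\geq m^{-2}$.

Since $u=\pi(1,\ldots,1)$, the two terms defining $f$ have the same distribution, and so $\E f=0$. By (\ref{lipschitz}), changing one coordinate of $t$ changes $f$ by at most $2\lambda$. Theorem \ref{thm-McD} gives $m^{-2}\leq\exp(-r^2/(2\lambda^2D))$, that is,
$$D-2h\leq 2a\sqrt D,\qquad\mbox{where } a=\lambda\sqrt{\log m}.$$
Thus $(\sqrt D-a)^2\leq 2h+a^2$, whence $\sqrt D\leq\sqrt{2h}+2a$. Substituting this in the last display completes the proof.
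\end{proof}

\smallskip

For Proposition \ref{prop-top}, we must reduce the number of random variables from $D$ to a constant. This is done by equalizing finitely many expectations with a theorem of Borsuk--Ulam type, as in necklace splitting \cite{Alon}.

Let $Q$ be a nontrivial finite abelian $p$-group. It acts by translation on the space $V_Q$ of functions $Q\to\R$ with sum zero, and no point of the unit sphere $\mathbb S(V_Q)$ is fixed by all of $Q$. Let $EQ$ be a contractible free $Q$-complex. A \emph{$Q$-map} is a continuous equivariant map. Part (i) below is a case of Volovikov's lemma \cite{Volovikov}, and part (ii) is due to Jackowski \cite{Jackowski}.

\smallskip

\begin{theirtheorem}\label{thm-BU}
Let $Q$ be a nontrivial finite abelian $p$-group.

(i) If $Q$ is elementary abelian, then there is no $Q$-map from a $(|Q|-2)$-connected finite $Q$-complex to $\mathbb S(V_Q)$.

(ii) If $W$ is a finite $Q$-complex with no point fixed by all of $Q$, then there is no $Q$-map $EQ\to W$.
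\end{theirtheorem}

\smallskip

We need a finite-dimensional form of (ii), which follows by a standard compactness argument.

\smallskip

\begin{lemma}\label{lem-compact}
For every nontrivial finite abelian $p$-group $Q$, there is an $N\geq 1$ such that no $(N-1)$-connected finite $Q$-complex has a $Q$-map to $\mathbb S(V_Q)$. If $Q$ is elementary abelian, one can take $N=|Q|-1$.
\end{lemma}

\begin{proof}
The last sentence is Theorem \ref{thm-BU}(i). In general, let $W$ be the unit sphere of $V_Q\oplus V_Q\oplus V_Q$. It is simply connected, contains $\mathbb S(V_Q)$, and has no fixed point. Take a model of $EQ$ whose skeleta $E_n$ are finite. As $Q$ acts freely on $E_n$, there is a $Q$-map from $E_n$ to any $(n-1)$-connected $Q$-space. So, if the lemma fails, there is a $Q$-map $E_n\to W$ for every $n$.

Let $T_n$ be the set of $Q$-homotopy classes of $Q$-maps $E_n\to W$ that extend to $E_{n+1}$. Each $T_n$ is nonempty, and $|T_0|=1$. Let $n\geq 1$, and consider one fiber of the restriction map $T_n\to T_{n-1}$. By homotopy extension, its classes can be represented by $Q$-maps on $E_{n+1}$ that all agree on $E_{n-1}$. The difference cochain of each representative with a fixed one is a cocycle, and two representatives with cohomologous cocycles are $Q$-homotopic on $E_n$ (see \cite[Section II.3]{tomDieck}). Hence the fiber has at most $|H^n(Q;\pi_n(W))|$ elements. This number is finite, because $Q$ is finite and $\pi_n(W)$ is finitely generated.

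Thus all the $T_n$ are finite and nonempty, and so their inverse limit is nonempty. By homotopy extension, an element of the inverse limit yields a $Q$-map $EQ\to W$, contrary to Theorem \ref{thm-BU}(ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-top}]
Let $Q=\Z_e^k$, and let $N$ be given by Lemma \ref{lem-compact}. Choose $s_1,\ldots,s_L\in S$, with $L\geq 1$, generating a subgroup $\Gamma$ that contains $K$. Define $\pi:\Z_e^L\to\Gamma$ by $\pi(t)=\sum_it_is_i$. Lifting $k$ generators of $K$ gives a homomorphism $\iota:Q\to\Z_e^L$ with $\pi(\iota(Q))=K$.

Since $\Gamma$ is finite, either hypothesis provides a $y_0\in G$ such that both $y_0+\Gamma$ and $x-y_0+\Gamma$ lie in $hS+K$. Then every $K$-coset in $y_0+\Gamma$ meets both $hS$ and $x-hS$. For $q\in Q$, put $f_q(t)=\|y_0+\pi(t+\iota(q))\|$. By (\ref{gap}),
\begin{equation}\label{oscillation}
\max_{q\in Q}f_q(t)-\min_{q\in Q}f_q(t)\geq r\qquad\mbox{for every } t\in\Z_e^L.
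\end{equation}

Let $\Delta$ be the simplex of probability distributions on $\Z_e$. We regard the points of the polytope $\Delta^L$ as product measures on $\Z_e^L$. The group $Q$ acts on $\Delta^L$ by affine automorphisms, the element $q$ translating a measure by $\iota(q)$. Let $P$ be the union of the faces of $\Delta^L$ of dimension at most $N$. After barycentric subdivision, $P$ is a finite $Q$-complex. It is $(N-1)$-connected, being the $N$-skeleton of a contractible complex.

For $\nu\in P$, let $\Psi(\nu):Q\to\R$ be the function $q\mapsto\E_\nu f_q$. Then $\Psi$ is continuous and equivariant. If $\Psi(\nu)$ were never a constant function, then subtracting its mean and normalizing would give a $Q$-map $P\to\mathbb S(V_Q)$. Hence there are $\nu\in P$ and $\mu\in\R$ with
$$\E_\nu f_q=\mu\qquad\mbox{for all } q\in Q.$$

A face of $\Delta^L$ of dimension at most $N$ is a product of faces of $\Delta$, all but at most $N$ of which are vertices. So, under $\nu$, at most $N$ coordinates of $t$ are nonconstant. By (\ref{lipschitz}) and Theorem \ref{thm-McD}, we have $\E_\nu\exp(\theta(f_q-\mu))\leq\exp(\theta^2N\lambda^2/8)$ for all $q$ and $\theta$. For $\theta>0$, Jensen's inequality gives
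$$\E_\nu\max_{q}(f_q-\mu)\leq\frac1\theta\log\sum_q\E_\nu\exp(\theta(f_q-\mu))\leq\frac{\log|Q|}{\theta}+\frac{\theta N\lambda^2}{8}.$$
The minimum of the right side over $\theta$ is $\lambda\sqrt{(N\log|Q|)/2}$. The same bound holds for $\E_\nu\max_q(\mu-f_q)$. Adding the two and using (\ref{oscillation}), we obtain $r\leq\lambda\sqrt{2N\log|Q|}$, as required.
\end{proof}

\smallskip

The proof of Proposition \ref{prop-entropy} works one coordinate at a time, using the next lemma. It says that many random elements of $\Z_e$ can be steered to any prescribed sum modulo a small correction, and that a correction is needed only when nearly all of them are concentrated on cosets of a proper subgroup.

We use the fact that, if $T$ contains $0$ and generates a finite group $H$, then
\begin{equation}\label{fill}
(|H|-1)T=H,
\end{equation}
since the sets $jT$ grow strictly until they reach $H$. Filling the subgroup generated by the elements of high multiplicity is a familiar device for subsequence sums; see \cite[Section 5]{GMO}, and \cite[Lemma 4.2]{GMO} for a sharper form of (\ref{fill}).

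\smallskip

\begin{lemma}\label{lem-coset}
Let $N$ and $\varepsilon_N$ be as in Proposition \ref{prop-entropy}, and let $P_1,\ldots,P_N$ be probability distributions on $\Z_e$. Then there are $a_1,\ldots,a_N\in\Z_e$, a positive divisor $d$ of $e$, and $c\in[0,d-1]$ such that
$$a_1+\cdots+a_N+c=1\mbox{ in }\Z_e\quad\mbox{ and }\quad\prod_{j=1}^N\big(eP_j(a_j)\big)\geq d^N\exp(-N\varepsilon_N).$$
\end{lemma}

\begin{proof}
Put $\eta=1/(eN)$. Let $b_j$ be a most likely value of $P_j$, and let
$$B_j=\{g\in\Z_e\mid P_j(b_j+g)\geq\eta\}.$$
Note that $0\in B_j$. Let $T$ be the set of elements lying in $B_j$ for at least $e$ indices $j$, let $H=\langle T\rangle$, and let $d=e/|H|$. Each element outside $T$ lies in fewer than $e$ of the $B_j$, so $B_j\subseteq H$ for all but at most $e^2$ indices. If $B_j\subseteq H$, then $P_j$ has mass at most $e\eta=1/N$ outside $b_j+H$, and therefore
\begin{equation}\label{heavy}
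eP_j(b_j)\geq d(1-1/N).
\end{equation}

Choose $c\in[0,d-1]$ with $1-c-\sum_jb_j\in H$. By (\ref{fill}), this element is a sum of fewer than $e$ terms from $T$. By the definition of $T$, we can assign these terms $g$ to distinct indices $j$ with $g\in B_j$. Set $a_j=b_j+g$ for these indices, and $a_j=b_j$ for all others. Then $\sum_ja_j+c=1$.

For all but at most $2e^2$ indices, $a_j=b_j$ and (\ref{heavy}) holds. For the others, $eP_j(a_j)\geq e\eta\geq d\eta$. Since $N\geq 2$, the product is at least
$$d^N(1-1/N)^N\eta^{2e^2}\geq\tfrac14d^N\eta^{2e^2}=d^N\exp(-N\varepsilon_N),$$
as claimed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-entropy}]
Write $x=s_1+\cdots+s_D$ with $s_i\in S$, and define $\pi:\Z_e^D\to G$ by $\pi(t)=\sum_it_is_i$. For some $y\in Y$, the set $Z=\pi^{-1}(hS+y)$ has density at least $1/m$ in $\Z_e^D$.

We construct $z_1,\ldots,z_N\in Z$ by choosing their coordinates in order. Suppose the first $i-1$ coordinates of each $z_j$ have been chosen. Let $\alpha_j$ be the density of $Z$ among the vectors beginning with these coordinates of $z_j$, and suppose that all the $\alpha_j$ are positive. Let $P_j$ be the distribution of the $i$-th coordinate of a uniformly random element of $Z$ with this beginning. Apply Lemma \ref{lem-coset}, denote the resulting $c$ and $d$ by $c_i$ and $d_i$, and take $a_j$ as the $i$-th coordinate of $z_j$. This replaces $\alpha_j$ by $\alpha_j\cdot eP_j(a_j)$. Thus the densities stay positive, and their product is multiplied by at least $d_i^N\exp(-N\varepsilon_N)$.

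At the start, the product of the densities is at least $m^{-N}$. After $D$ steps, each density is positive and taken over a single vector, so it equals $1$ and $z_j\in Z$. Consequently,
\begin{equation}\label{budget}
\sum_{i=1}^D\log d_i\leq\log m+\varepsilon_ND.
\end{equation}
By construction, $z_1+\cdots+z_N+(c_1,\ldots,c_D)=(1,\ldots,1)$. Applying $\pi$ and using $Ny=0$, we find
$$x\in(Nh)S+\sum_{i=1}^Dc_is_i,\qquad\mbox{whence}\qquad D\leq Nh+\sum_{i=1}^D(d_i-1).$$
Since the logarithm is concave, $d-1\leq\frac{e-1}{\log e}\log d$ for $1\leq d\leq e$. The proposition now follows from (\ref{budget}).
\end{proof}

\section{Theorems \ref{thm-slope}, \ref{thm-bounded} and \ref{thm-many}}\label{sec-proofs}

Let $G$ again be infinite and of finite exponent, and put
$$e=e(G),\qquad\overline G=G/(e\cdot G),\qquad C_0=e\,(|e\cdot G|-1).$$
The group $\overline G$ is infinite and $e\cdot\overline G=\{0\}$. If $e$ is the exponent of $G$, then $C_0=0$. The following lemma connects $X_G(h,k)$ with the previous section.

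\smallskip

\begin{lemma}\label{lem-reduce}
Suppose that $hA\sim G$, that $F\subseteq A$ has $k$ elements, and that $B=A\setminus F$ is a basis. Then there are a set $S\subseteq\overline G$ containing $0$ and of finite diameter, a subgroup $K\leq\overline G$ generated by $k$ elements, and a set $Y\subseteq K$ such that:

(a) $\ord^*(B)\leq\diam(S)+C_0$,

(b) $hS+Y\sim\overline G$ and $(h+1)S+Y=\overline G$,

(c) $|Y|\leq\min\{e^k,\binom{k+h-1}{h-1}\}$.
\end{lemma}

\begin{proof}
After a translation, we have $0\in B$. Let $S$, $K$ and $Y$ be the images in $\overline G$ of $B$, $\langle F\rangle$ and $(h-1)(F\cup\{0\})$, respectively. Then (c) is clear. We have
$$hA\subseteq hF\cup\big(hB+(h-1)(F\cup\{0\})\big),$$
and $hF$ is finite, so $hS+Y\sim\overline G$. In particular, $S$ is infinite. If $U\sim\overline G$, then $g-S$ meets $U$ for every $g\in\overline G$, so $S+U=\overline G$. Taking $U=hS+Y$ completes (b), and taking $U=jS$ with $j=\ord^*(B)$ shows that $\diam(S)$ is finite.

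Since $B$ generates $G$, the set $e\cdot B$ generates the finite group $e\cdot G$. By (\ref{fill}), every element of $e\cdot G$ is then a sum of $C_0$ elements of $B$. Hence $(\diam(S)+C_0)B=G$, which gives (a).
\end{proof}

\smallskip

\begin{proof}[Proof of Theorem \ref{thm-slope}]
Apply Proposition \ref{prop-conc} to the sets of Lemma \ref{lem-reduce}, with $h+1$ in place of $h$. As $\lambda\leq e-1$ and $|Y|\leq e^k$, we obtain, for all $h,\,k\geq 1$,
\begin{equation}\label{upper}
X_G(h,k)\leq 2h+2+2(e-1)\sqrt{2(h+1)k\log e}+4(e-1)^2k\log e+C_0.
\end{equation}
For $k\leq h$, this is the upper bound in (i). The lower bound in (i) follows from (\ref{lower-0}) when $h\geq 2e$, and is trivial for smaller $h$ if $C\geq 4e$. Part (ii) is (\ref{lower-2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bounded}]
In Lemma \ref{lem-reduce}, we have $hS+K\sim\overline G$. So, if $e$ is a prime power, Proposition \ref{prop-top} gives
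$$X_G(h,k)\leq 2h+(e-1)\sqrt{2N(e,k)\,k\log e}+C_0.$$
Together with (\ref{lower-0}), this proves (i). If $G$ has prime exponent $p$, then $e=p$, $C_0=0$ and $N(e,k)=p^k-1$, which proves (ii). Part (iii) is (\ref{lower-1}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-many}]
The lower bound is (\ref{lower-3}). For the upper bound, let $k\geq h\geq 2$ and $\gamma=(e-1)/\log e$. The set $Y$ of Lemma \ref{lem-reduce} satisfies
$$\log|Y|\leq(h-1)\log\frac{3(k+h-1)}{h-1}\leq(h-1)\log\frac{12k}{h}.$$
Fix a multiple $N$ of $e$ large enough that $\gamma\varepsilon_N<1$, and apply Proposition \ref{prop-entropy} with $h+1$ in place of $h$. Since $h+1\leq 3(h-1)$, we get
$$X_G(h,k)\leq\frac{h-1}{1-\gamma\varepsilon_N}\Big(3N+\gamma\log\frac{12k}{h}\Big)+C_0.$$
As $k/h\to\infty$, the ratio of the right side to $\gamma(h-1)\log(k/h)$ tends to $(1-\gamma\varepsilon_N)^{-1}$, uniformly in $h$. Since $\varepsilon_N\to 0$ as $N\to\infty$, the theorem follows.
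\end{proof}

\smallskip

Combining the two ranges gives the order of magnitude everywhere.

\smallskip

\begin{corollary}
Let $G$ be an infinite abelian group of finite exponent. There are constants $c_1,\,c_2>0$, depending only on $G$, such that
$$c_1h\log(2+k/h)\leq X_G(h,k)\leq c_2h\log(2+k/h)$$
for all $h\geq 2$ and $k\geq 1$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm-many}, this holds when $k/h$ exceeds a constant depending on $G$. In the remaining range, (\ref{upper}) gives $X_G(h,k)=O_G(h)$. Moreover, (\ref{lower-0}) and the trivial bound $X_G(h,k)\geq 1$ give $X_G(h,k)\geq h/(2e)$.
\end{proof}

\smallskip

We end with the application to codes. The \emph{covering radius} $R(\mathcal C)$ of a linear code $\mathcal C\leq\F_q^n$ is the largest Hamming distance from a vector of $\F_q^n$ to $\mathcal C$.

\smallskip

\begin{corollary}\label{cor-codes}
Let $\mathcal C'\leq\mathcal C\leq\F_q^n$ be linear codes with $|\mathcal C/\mathcal C'|=m>1$. Then
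$$R(\mathcal C')\leq 2R(\mathcal C)+\sqrt{2(m-1)\log m}.$$
\end{corollary}

\begin{proof}
Let $p$ be the characteristic of $\F_q$, and write $m=p^k$. In the group $\F_q^n/\mathcal C'$, let $S$ be the image of the set of vectors of weight at most one, and let $K=\mathcal C/\mathcal C'$. Then $\diam(S)=R(\mathcal C')$ and $\lambda(S)\leq 1$. Furthermore, $K$ is generated by $k$ elements, and $hS+K$ is the whole group for $h=R(\mathcal C)$. Now apply Proposition \ref{prop-top} with $e=p$.
\end{proof}

\smallskip

For $q=2$, take $\mathcal C'=\{0\}$ and let $\mathcal C$ be the group $K$ of Example 1 with $e=2$, so that $m=2^k$. Then (\ref{RM}) gives $R(\mathcal C')-2R(\mathcal C)\geq\sqrt{m/2-1}$. Hence the additive term in Corollary \ref{cor-codes} is best possible up to a factor $O(\sqrt{\log m})$.

\end{document}
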